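\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{out*}{Outline}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Grothendieck pairs, torsion kernels, and stable commutator length}
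\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Fournier-Facio's theorem that a single Grothendieck pair can separate stable commutator length, quasimorphisms, free subgroups, and fixed point properties for hyperbolic spaces and cube complexes. The pair is given by explicit generators in a product of alternating groups, and its normal subgroup is a torsion group. No small cancellation, cubulation or Dehn filling is involved. The subgroup can also be made amenable, so having infinite-dimensional second bounded cohomology is not a profinite invariant.
\end{abstract}

\section{Introduction}

A property of finitely generated residually finite groups is a \emph{profinite invariant} if it depends only on the profinite completion. A strong way to refute this is to exhibit a \emph{Grothendieck pair}, an inclusion $N \to G$ of such groups inducing an isomorphism $\widehat{N} \to \widehat{G}$, in which just one of the two groups has the property. Fournier-Facio \cite{FF} recently did so for several properties at once. The purpose of this note is to give a simpler proof of his result.

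\begin{mainthm}[\cite{FF}]
There is a Grothendieck pair $N \to G$ of finitely generated residually finite groups, with $N$ normal in $G$, that has the following properties.
\begin{itemize}
\item On $N$, the function $\scl$ vanishes and all quasimorphisms are bounded. Moreover, $N$ contains no non-abelian free group, no action of $N$ on a hyperbolic space has a loxodromic element, and every action of $N$ on a finite-dimensional CAT(0) cube complex has a global fixed point.
\item On $G$, the function $\scl$ is unbounded and the homogeneous quasimorphisms form an infinite-dimensional space. Moreover, $G$ has a general type action on a tree.
\end{itemize}
\end{mainthm}

\subsection*{Stable commutator length and quasimorphisms}

Write $\cl(g)$ for the least number of commutators with product $g$, or $\infty$ if there is no such expression, and set $\scl(g) \coloneqq \liminf_n \cl(g^n)/n$. A \emph{quasimorphism} is a real-valued function $f$ on a group whose \emph{defect}
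\[\Delta(f) \coloneqq \sup_{g,h} |f(gh) - f(g) - f(h)|\]
is finite. It is \emph{homogeneous} if $f(g^n) = nf(g)$ for all $g$ and all $n \in \Z$. Echtler and Kammeyer \cite{EK} asked about the profinite invariance of quasimorphisms, and the main theorem gave the answer. Our proof also settles the question on second bounded cohomology left open in \cite[Remark 5.4]{FF}; see Remark \ref{amenable}.

\subsection*{Fixed point properties}

The last two conditions on $N$ are known as \emph{property NL} and \emph{property FW$_\infty$}. Both fail for $G$, since an action on a tree is of \emph{general type} when it has two loxodromic elements without a common fixed end. Earlier examples in which the profinite completion fails to detect fixed point properties appear in \cite{CLRS, bridson}.

\subsection*{Method}

The proof in \cite{FF}, which is the only one we know of, starts from Arenas' cubical Rips construction \cite{arenas} and takes an infinite sequence of Dehn fillings. Agol's Theorem \cite{agol} and the Malnormal Special Quotient Theorem \cite{MSQT} keep every stage residually finite, while three kinds of fillings remove $\scl$, free subgroups, and virtual maps onto $\Z$ from the kernel.

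We instead make $N$ a \emph{torsion group}, which gives the whole first item at once. The second item holds as soon as $G/N$ is a suitable free product $Q$. So we need an analogue of the Rips construction \cite{rips} with torsion kernel, and we obtain it in two steps from a sequence of finite groups $H_n$ approximating $Q$.
\begin{itemize}
\item We construct finite $H_n$-modules on which one finitely generated torsion group acts transitively by affine maps. This torsion group is normalised by the generators of the $H_n$, acting on all of the modules simultaneously.
\item We add two points to each module, and one generator that acts as a $3$-cycle. The torsion group now contains every even permutation supported on finitely many modules, and so it absorbs the relations of $Q$.
\end{itemize}
Apart from textbook facts, we quote two results: the existence of an infinite finitely generated residually finite torsion group, and Sageev's fixed point theorem. The latter is used only to deduce FW$_\infty$.

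The second step descends from B.~H.~Neumann's subgroups of products of alternating groups \cite{neumann}. Such groups were used to control profinite completions in \cite{pyber, KN, telescopes}. The closest constructions are that of Mimura \cite{mimura}, who encodes finite approximations of a group in alternating groups to obtain very different dense subgroups of one compact group, and that of Kionke and Schesler \cite{KS}, who obtain Grothendieck pairs with an amenable subgroup and an overgroup containing free groups. What we add is the first step. It makes the small subgroup \emph{normal}, with a prescribed quotient from which to pull back quasimorphisms. In that step, the idea of spreading data over distant coordinates of a wreath product is borrowed from the embedding theorems of Neumann--Neumann and Hall \cite{NN, hall}.

\begin{out*}
Section \ref{s:prelim} collects background and provides the group $Q$. Section \ref{s:module} carries out the first step. Section \ref{s:kernel} carries out the second and proves the main theorem. Section \ref{s:remarks} compares the resulting groups with those of \cite{FF}.
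\end{out*}

\section{Preliminaries}
\label{s:prelim}

\subsection{Torsion groups}

Here are the two results that we quote.

\begin{theorem}[\cite{golod, grigorchuk}]
\label{golod}
There exists an infinite, finitely generated, residually finite torsion group.
\end{theorem}

\begin{theorem}[{\cite[proof of Theorem 5.1]{sageev}, \cite[Theorem A]{LV}}]
\label{sageev}
Let a finitely generated group act by automorphisms on a finite-dimensional CAT(0) cube complex. If each element fixes a point, as is the case for a torsion group, then there is a global fixed point.
\end{theorem}

We will use without comment that an extension of torsion groups is torsion.

\subsection{Grothendieck pairs}

In a product of finite simple groups, profinite completions can be compared by hand.

\begin{lemma}
\label{criterion}
Let $A_1, A_2, \ldots$ be finite simple groups with $|A_n| \to \infty$, and let
\[D \coloneqq \bigoplus_n A_n \leq N \lhd G \leq \prod_n A_n.\]
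Suppose that $N$ is finitely generated and that $G/D = (N/D) \rtimes Q$, where $Q$ has no non-trivial finite quotients. Then $\widehat{N} \to \widehat{G}$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $G/N \cong Q$, the group $N$ maps onto every finite quotient of $G$. This is surjectivity. For injectivity, given a finite-index normal subgroup $K \lhd N$, we must find a finite-index subgroup of $G$ whose intersection with $N$ lies in $K$.

Choose $k$ such that $|A_n| > [N:K]$ for all $n > k$. By simplicity, $A_n \leq K$ for these $n$. So the kernel $G_k$ of the projection $G \to A_1 \times \cdots \times A_k$ satisfies $D \cap G_k \leq K$. The image of $K \cap G_k$ has finite index in the finitely generated group $N/D$, hence contains a finite-index characteristic subgroup $C$ of $N/D$. Let $J \leq G$ be the preimage of $C \rtimes Q$. Then $J \cap G_k$ has finite index in $G$, and
\[N \cap J \cap G_k \leq \big((K \cap G_k) D\big) \cap G_k = (K \cap G_k)(D \cap G_k) \leq K. \qedhere\]
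\end{proof}

\subsection{Finite approximations}

A finitely generated group $Q$ is \emph{LEF} \cite{VG} if there is an epimorphism $\pi \colon F \to Q$ from a free group of finite rank with the following property: for every finite set $B \subset F$, there is an epimorphism $\varphi$ from $F$ to a finite group such that $B \cap \ker \varphi = B \cap \ker \pi$.

It is well known that such a group need not have non-trivial finite quotients: topological full groups even give infinite simple examples \cite{matui, GM}. To stay self-contained, we give a matrix variant of those examples, using the standard relation between normal subgroups and ideals.

\begin{lemma}
\label{seed}
There is a finitely generated LEF group $S$ that has an element of infinite order and no non-trivial finite quotients.
\end{lemma}

\begin{proof}
Let $R_n$ be the ring of matrices over $\FF$ with rows and columns indexed by $\Z/2^n$. Let $z_n \in R_n$ be the permutation matrix of $i \mapsto i+1$. Let $p_n \in R_n$ be the diagonal matrix with entry $1$ exactly at the non-zero residues of even $2$-adic valuation. These sequences define elements $z, p$ of $\prod R_n / \bigoplus R_n$. Let $R$ be the subring generated by $z^{\pm 1}$ and $p$, and let $S \leq \GL_3(R)$ be generated by the elementary matrices $e_{ij}(r)$, for $i \neq j$ and $r \in R$. By the identities
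\begin{equation}
\label{steinberg}
e_{ij}(r + r') = e_{ij}(r)e_{ij}(r'), \qquad e_{ik}(rr') = [e_{ij}(r), e_{jk}(r')] \quad (i,j,k \text{ distinct}),
\end{equation}
those with $r \in \{z^{\pm 1}, p\}$ already generate $S$. By Whitehead's Lemma, $S$ contains $\operatorname{diag}(z, z^{-1}, 1)$, which has infinite order.

Let $\pi \colon F \to S$ be given by these finitely many generators. Substituting $z_n, p_n$ for $z, p$ defines $\psi_n \colon F \to \GL_3(R_n)$, and $\pi(g) = 1$ if and only if $\psi_n(g) = 1$ for all large $n$. Given a finite set $B \subset F$, the map $(\psi_n)_{n_0 \leq n \leq n_1}$ therefore kills the same elements of $B$ as $\pi$, if first $n_0$ and then $n_1$ are chosen large enough. So $S$ is LEF.

Let $K \lhd S$ have finite index. By \eqref{steinberg}, the set $I \coloneqq \{r : e_{ij}(r) \in K \text{ for all } i \neq j\}$ is a two-sided ideal of finite index in $R$. Hence $z^k \equiv 1 \pmod I$ for some $k \geq 1$, and $d \coloneqq p - z^{-k}pz^k \in I$. Let $\ell$ be the $2$-adic valuation of $k$. If $i \equiv 2^{\ell+1} \pmod{2^{\ell+2}}$, then $i$ and $i+k$ have valuations $\ell+1$ and $\ell$. So for $n \geq \ell+2$, the diagonal matrix $p_n - z_n^{-k}p_nz_n^k$ has entry $1$ at all such $i$. It follows that
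\[\prod_{j=1}^{2^{\ell+2}} z^{-j}(1-d)z^j = 0.\]
The left side is $1$ modulo $I$, so $I = R$ and $K = S$.
\end{proof}

The next group plays the role that Higman's group has in \cite{FF}.

\begin{proposition}
\label{quotient}
The finitely generated group $Q \coloneqq S * S$ is LEF, has no non-trivial finite quotients, and has no non-trivial torsion normal subgroups. It acts on a tree with general type, and its space of homogeneous quasimorphisms is infinite-dimensional.
\end{proposition}

\begin{proof}
Let $H$ be finite, and suppose that $\pi \colon F \to S$ and $\varphi \colon F \to H$ kill the same words of length at most $r$. Then so do $F * F \to S * S$ and $F * F \to H * H$, because triviality in a free product is decided by repeatedly deleting syllables that are trivial in their factor. As $H * H$ is virtually free, hence residually finite, $Q$ is LEF.

Both factors die in every finite quotient of $Q$. A non-trivial torsion element is conjugate to an element $g$ of a factor, and $[g,h]$ has infinite order for any $h \neq 1$ in the other factor. So no non-trivial normal subgroup is torsion.

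Let $a$ be an element of infinite order in the first factor, and let $b \neq 1$ lie in the second. On the Bass--Serre tree, $ab$ and $a^2b$ are loxodromic with no common fixed end. For quasimorphisms we follow Rolli \cite{rolli}. For $k \geq 1$, let $f_k(g)$ be the number of syllables $a^k$ minus the number of syllables $a^{-k}$ in the normal form of $g$. When two normal forms are multiplied, some syllables cancel in inverse pairs and then at most one pair merges, so $\Delta(f_k) \leq 3$. The limits $\bar{f}_k(g) \coloneqq \lim_n f_k(g^n)/n$ are homogeneous quasimorphisms \cite[Section 2.2]{calegari}. They are linearly independent, since $\bar{f}_k(a^jb) = \delta_{jk}$ for $j,k \geq 1$.
\end{proof}

\section{A linear construction}
\label{s:module}

This section contains the main idea. We make a torsion group reproduce, by linear combinations, the action of an arbitrary finitely generated group on a vector.

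\begin{proposition}
\label{module}
Let $F$ be a finitely generated group, and let $\varphi_n \colon F \to H_n$, for $n \geq 1$, be epimorphisms to finite groups. Then there are a finitely generated torsion group $P$, finite $\FF$-vector spaces $W_n$ with linear actions of $P \times F$, and vectors $v_n \in W_n$, such that:
\begin{enumerate}
\item $F$ acts on $W_n$ through $H_n$, and $v_n$ has trivial stabiliser in $H_n$;
\item the span $V$ of the $P$-orbit of $v \coloneqq (v_n)_n \in \prod_n W_n$ is $F$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be as in Theorem \ref{golod}. Fix finite symmetric generating sets $\Sigma$ of $F$ and $\Theta$ of $T$.

\medskip
\emph{Long cycles.} Fix $n$, and choose a finite quotient $T \to T_n$ whose kernel has no non-trivial element of length at most $n$. The kernel is non-trivial, since $T$ is infinite. Let $t_{m-1} \cdots t_0$ be a shortest word in $\Theta$ representing a non-trivial element of it, so $m > n$. Let $x_i \in T_n$ be the image of $t_{i-1} \cdots t_0$. By minimality, $x_0, \ldots, x_{m-1}$ are pairwise distinct, and
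\[t_i x_i = x_{i+1} \quad \text{for all } i \in \Z/m.\]
The data $m, t_i, x_i$ depend on $n$, which we omit from the notation.

\medskip
\emph{The action.} Let $W_n$ have a basis of symbols $[x,i,h]$, where $x \in T_n$, $i \in \Z/m$ and $h \in H_n$. Let $y \in T$ and $g \in F$ act by
\[y[x,i,h] \coloneqq [yx,i,h], \qquad g[x,i,h] \coloneqq [x,i,h\varphi_n(g)^{-1}],\]
and put $v_n \coloneqq \sum_{i} [x_i,i,1]$. The first item is then clear. For $s \in \Sigma$ and $t \in \Theta$, define $\nu_{s,t} \in \prod_n \End(W_n)$ by
\[\nu_{s,t}[x,i,h] \coloneqq
\begin{cases}
[x,\,i+1,\,\varphi_n(s)^{-1}h] & \text{if } x = x_i \text{ and } t = t_i; \\
0 & \text{otherwise}.
\end{cases}\]
Since $x_i \neq x_{i+1}$, we have $\nu_{s,t}^2 = 0$, so $1 + \nu_{s,t}$ is invertible. Let $P \leq \prod_n \GL(W_n)$ be generated by the image of $T$ and the finitely many elements $1 + \nu_{s,t}$. The actions of $P$ and $F$ commute, because left and right multiplication on $H_n$ do. For $s \in \Sigma$ and every $n$,
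\begin{equation}
\label{key}
\sum_{t \in \Theta} t\,\nu_{s,t}\, v_n = \sum_{i \in \Z/m} [t_ix_i,\,i+1,\,\varphi_n(s)^{-1}] = s v_n.
\end{equation}
Hence $sv = \sum_{t} \big(t(1 + \nu_{s,t})v - tv\big)$ lies in $V$. As $s$ commutes with $P$, it follows that $sV \subset V$, which is the second item.

\medskip
\emph{Torsion.} Let $\mu_1, \ldots, \mu_\ell$ be operators of the form $\mu_j = y_j \nu_j y_j^{-1}$, where $y_j \in T$ and each $\nu_j$ is one of the $\nu_{s,t}$. The operator $\mu_j$ sends $[x,i,h]$ either to $0$ or to some $[x,i+1,h']$, and the latter requires $x_i = y_j^{-1}x$. In a product of $\ell+1$ of these operators, some $\mu_j$ occurs twice. If the product is non-zero on a basis vector of $W_n$, this forces $x_i = x_{i+r}$ for some $i$ and some $1 \leq r \leq \ell$. That is impossible when $n \geq \ell$, since then $m > \ell$.

So the $\FF$-algebra generated by $1, \mu_1, \ldots, \mu_\ell$ has finite image in $\prod_{n \geq \ell} \End(W_n)$. As $\prod_{n < \ell} \End(W_n)$ is finite too, this algebra is finite, and therefore the elements $1 + \mu_j$ generate a finite group. Thus the $T$-conjugates of the $1 + \nu_{s,t}$ generate a locally finite subgroup $U$ of $P$. It is normal, and $P/U$ is a quotient of $T$, so $P$ is torsion.
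\end{proof}

\section{Torsion kernels and fixed point properties}
\label{s:kernel}

We now turn Proposition \ref{module} into a Rips construction.

\begin{theorem}
\label{rips}
Let $Q$ be an infinite finitely generated LEF group with no non-trivial finite quotients and no non-trivial torsion normal subgroups. Then there is a short exact sequence
\[1 \to N \to G \to Q \to 1\]
in which $G$ is finitely generated and residually finite, $N$ is a finitely generated torsion group, and $\widehat{N} \to \widehat{G}$ is an isomorphism.
\end{theorem}

\subsection{Deducing the main theorem}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{rips} to the group $Q$ of Proposition \ref{quotient}.

Let $g \in N$ have order $k$. Then $\cl(g^{kn}) = 0$ for all $n$, so $\scl_N(g) = 0$. Any quasimorphism $f$ on $N$ satisfies
\[k|f(g)| = |f(g^{k+1}) - (k+1)f(g)| \leq k\Delta(f),\]
so it is bounded by its defect. Having no elements of infinite order, $N$ has no non-abelian free subgroups, and no loxodromics in any action on a hyperbolic space. It has property FW$_\infty$ by Theorem \ref{sageev}.

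The action on a tree and the linearly independent homogeneous quasimorphisms pull back from $Q$ to $G$. Let $f \neq 0$ be one of these quasimorphisms. The group $Q$ is perfect, being finitely generated with no non-trivial finite quotients, so $f(g) \neq 0$ for some $g \in [G,G]$. The elementary inequality $|f| \leq 2\Delta(f)\scl_G$ on $[G,G]$ \cite[Chapter 2]{calegari} shows that the finite numbers $\scl_G(g^n)$ tend to infinity.
\end{proof}

\subsection{The groups}

Let $\pi \colon F \to Q$ be as in the definition of LEF. We choose epimorphisms $\varphi_n \colon F \to H_n$ to finite groups, and elements $g_n \in F$, recursively. Take $\varphi_n$ to kill the same elements as $\pi$ among $g_1, \ldots, g_{n-1}$ and the words of length at most $n$. Then take $g_n \in \ker \varphi_n \setminus \ker \pi$, which is possible because $Q$ is infinite. This ensures that:
\begin{itemize}
\item[(a)] for each $g \in F$ and all large $n$, we have $\varphi_n(g) = 1$ if and only if $\pi(g) = 1$;
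\item[(b)] $\varphi_n(g_n) = 1$, while $\varphi_k(g_n) \neq 1$ for all $k > n$.
\end{itemize}
As $Q$ is infinite, (a) gives $|H_n| \to \infty$. After discarding finitely many terms, $|H_n| \geq 8$ for all $n$.

Apply Proposition \ref{module}, and let $V_n$ be the projection of $V$ to $W_n$. It contains the $F$-orbit of $v_n$, so $|V_n| \geq |H_n| \geq 8$. The group $V \rtimes (P \times F)$ acts on $V_n$ by affine maps, with $w \in V$ translating by its coordinate $w_n$. These permutations are even: the affine group of $V_n$ is generated by translations and transvections, which are products of $|V_n|/2$ and $|V_n|/4$ transpositions respectively.

Add two fixed points to form $\Omega_n \coloneqq V_n \sqcup \{\alpha, \beta\}$, and let $A_n \coloneqq \Alt(\Omega_n)$. These are simple groups whose orders tend to infinity, and we have a homomorphism
\[\rho \colon V \rtimes (P \times F) \to \prod_n A_n.\]
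Let $c \in \prod_n A_n$ be the $3$-cycle $(0\ \alpha\ \beta)$ in every coordinate. Our groups are
\[N \coloneqq \langle \rho(V \rtimes P), c \rangle, \qquad G \coloneqq \langle N, \rho(F) \rangle.\]

\subsection{Proof of Theorem \ref{rips}}

The group $V \rtimes P$ is generated by $v$ and $P$, so $N$ and $G$ are finitely generated. They are residually finite, being subgroups of a product of finite groups. Since $\rho(F)$ fixes $0$, $\alpha$ and $\beta$ in each $\Omega_n$, it commutes with $c$. It also normalises $\rho(V \rtimes P)$. Hence $N \lhd G$ and $G = N\rho(F)$.

\medskip
\emph{$N$ is torsion.} A product of $\ell$ conjugates of $c$ moves at most $3\ell$ points of each $\Omega_n$, so its order divides $(3\ell)!$. Thus the normal closure of $c$ in $N$ is torsion. The quotient of $N$ by it is an image of the torsion group $V \rtimes P$.

\medskip
\emph{$N$ contains $D \coloneqq \bigoplus_n A_n$.} For $w \in V$, the element $c_w \coloneqq \rho(w)c\rho(w)^{-1} \in N$ has $n$-th coordinate $(w_n\ \alpha\ \beta)$. As $w$ varies, these $3$-cycles generate $A_n$, so $N$ projects onto $A_n$. For $u \in V_n$, observe that
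\[(0\ \alpha\ \beta)(u\ \alpha\ \beta) \text{ has order }
\begin{cases}
3 & \text{if } u = 0; \\
2 & \text{if } u \neq 0.
\end{cases}\]
Suppose by induction that $A_1, \ldots, A_{n-1} \leq N$, and take $w \coloneqq g_nv - v \in V$. By (b) and the first item of Proposition \ref{module}, we have $w_n = 0$ and $w_k \neq 0$ for all $k > n$. So $(cc_w)^2$ is non-trivial in coordinate $n$ and trivial in all later coordinates. Clearing the earlier coordinates gives $N \cap A_n \neq 1$. This subgroup is normal in $A_n$, because $N$ projects onto $A_n$. By simplicity, $A_n \leq N$.

\medskip
\emph{The quotient.} An element $g \in F$ acts trivially on $\Omega_n$ exactly when $\varphi_n(g) = 1$. By (a), it follows that $\rho(g) \in D$ exactly when $\pi(g) = 1$. So the image of $\rho(F)$ in $G/D$ is a copy of $Q$. Its intersection with $N/D$ is a torsion normal subgroup of $Q$, hence trivial. Therefore
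\[G/D = (N/D) \rtimes Q.\]
In particular $G/N \cong Q$, and Lemma \ref{criterion} shows that $\widehat{N} \to \widehat{G}$ is an isomorphism. \qed

\section{Concluding remarks}
\label{s:remarks}

On amenability and bounded cohomology:

\begin{remark}
\label{amenable}
Take $T$ to be the first Grigorchuk group, which is amenable \cite{growth}. Then $N$ is amenable. Indeed, $V \rtimes P$ is amenable, since $V$ is abelian, $U$ is locally finite, and $P/U$ is a quotient of $T$. The normal closure of $c$ is locally finite, since the group generated by $\ell$ conjugates of $c$ embeds in a direct power of $\Sym(3\ell)$.

Consequently $H^k_b(N;\R) = 0$ for all $k \geq 1$. On the other hand, the space of homogeneous quasimorphisms of $G$, modulo the finite-dimensional space of homomorphisms, embeds in $H^2_b(G;\R)$; see \cite[Chapters 2 and 3]{frigerio} for both facts. So having infinite-dimensional second bounded cohomology is not a profinite invariant, which answers the question in \cite[Remark 5.4]{FF}.
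\end{remark}

On what Dehn filling gives beyond the main theorem:

\begin{remark}
The groups built in \cite[Theorem 4.1]{FF} are also torsion-free, and the overgroup maps onto Higman's group. Neither feature is part of the main theorem, and our construction provides neither. We use torsion in an essential way, and Higman's group is not LEF, being finitely presented but not residually finite.
\end{remark}

\footnotesize

\begin{thebibliography}{CLRS}

\bibitem[Ago]{agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem[AGM]{MSQT} I.~Agol, D.~Groves and J.~F.~Manning, \emph{An alternate proof of Wise's malnormal special quotient theorem}, Forum Math. Pi \textbf{4} (2016).

\bibitem[Are]{arenas} M.~Arenas, \emph{A cubical Rips construction}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[Bri]{bridson} M.~R.~Bridson, \emph{Profinite isomorphisms and fixed-point properties}, Algebr. Geom. Topol. \textbf{24} (2024).

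\bibitem[Cal]{calegari} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem[CLRS]{CLRS} T.~Cheetham-West, A.~Lubotzky, A.~W.~Reid and R.~Spitler, \emph{Property FA is not a profinite property}, Groups Geom. Dyn. \textbf{19} (2025).

\bibitem[EK]{EK} D.~Echtler and H.~Kammeyer, \emph{Bounded cohomology is not a profinite invariant}, Canad. Math. Bull. \textbf{67} (2024).

\bibitem[FF]{FF} F.~Fournier-Facio, \emph{Profinite isomorphisms, stable commutator length, and fixed point properties}, arXiv:2603.12095.

\bibitem[Fri]{frigerio} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, American Mathematical Society, 2017.

\bibitem[Gol]{golod} E.~S.~Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964).

\bibitem[Gri1]{grigorchuk} R.~I.~Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980).

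\bibitem[Gri2]{growth} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984).

\bibitem[GM]{GM} R.~Grigorchuk and K.~Medynets, \emph{On algebraic properties of topological full groups}, Sb. Math. \textbf{205} (2014); arXiv:1105.0719.

\bibitem[Hal]{hall} P.~Hall, \emph{On the embedding of a group in a join of given groups}, J. Austral. Math. Soc. \textbf{17} (1974).

\bibitem[KN]{KN} M.~Kassabov and N.~Nikolov, \emph{Cartesian products as profinite completions}, Int. Math. Res. Not. (2006).

\bibitem[KS1]{KS} S.~Kionke and E.~Schesler, \emph{Amenability and profinite completions of finitely generated groups}, Groups Geom. Dyn. \textbf{17} (2023).

\bibitem[KS2]{telescopes} S.~Kionke and E.~Schesler, \emph{From telescopes to frames and simple groups}, arXiv:2304.09307.

\bibitem[LV]{LV} N.~Leder and O.~Varghese, \emph{A note on locally elliptic actions on cube complexes}, Innov. Incidence Geom. \textbf{18} (2020); arXiv:1810.06927.

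\bibitem[Mat]{matui} H.~Matui, \emph{Some remarks on topological full groups of Cantor minimal systems}, Internat. J. Math. \textbf{17} (2006).

\bibitem[Mim]{mimura} M.~Mimura, \emph{Amenability versus non-exactness of dense subgroups of a compact group}, J. Lond. Math. Soc. \textbf{100} (2019); arXiv:1805.01398.

\bibitem[Neu]{neumann} B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937).

\bibitem[NN]{NN} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959).

\bibitem[Pyb]{pyber} L.~Pyber, \emph{Groups of intermediate subgroup growth and a problem of Grothendieck}, Duke Math. J. \textbf{121} (2004).

\bibitem[Rip]{rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982).

\bibitem[Rol]{rolli} P.~Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

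\bibitem[Sag]{sageev} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995).

\bibitem[VG]{VG} A.~M.~Vershik and E.~I.~Gordon, \emph{Groups that are locally embeddable in the class of finite groups}, Algebra i Analiz \textbf{9} (1997).

\end{thebibliography}

\end{document}
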